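\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\curl}{\operatorname{curl}}
\begin{document}

\title{Exact Laws of Anomalous Transport\\ in Reflectionally Noninvariant Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the mean displacement of a passive admixture perpendicular to a mean flow in isotropic Markov turbulence, assuming neither separation of scales nor weak fluctuations. It grows as $\sqrt t$ in a shear layer and as $\ln t$ around a plane vortex, with explicit coefficients that do not depend on the interior of the layer or vortex. For Gaussian helical fields the effect in the layer is proved to exist at every amplitude. It can also occur when the helicity spectrum vanishes.
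\end{abstract}

\section{Introduction}

The large-scale transport of a passive admixture by a random incompressible flow is described by an effective diffusion tensor [1, 2]. The symmetric part of this tensor spreads a cloud of admixture. The antisymmetric part has no effect on the concentration while it is constant, but it acts as a convective flow when it varies in space [3, 4].

Chechkin, Yanovsky and Tur [5] showed how such a flow arises in isotropic turbulence without reflection symmetry. If the mean velocity $U$ varies slowly, the admixture acquires the additional velocity $\curl(HU)$, where the pseudoscalar $H=H(|U|)$ is called the generalized helicity. They predicted a sideways drift in a shear flow and an axial drift in a plane vortex. Their derivation rests on two approximations. The average equation comes from a formal expansion in the ratio of scales, and $H$ is evaluated, and so shown to be nonzero, only in the lowest order in the fluctuations.

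Later calculations for helical flows concern mainly the symmetric part of the tensor [6, 7]. In [7] a uniform stream is included, and the antisymmetric term appears in an expansion in the correlation time. Representations of the tensor valid at any amplitude are known [8, 9], but they do not by themselves decide whether $H\ne0$. Rigorous averaging has been carried out for statistically homogeneous flows [2, 10, 11], and for periodic fluctuations on a mean flow whose flow map has a bounded Jacobian matrix [12]. The latter condition fails for shear layers and vortices.

The closest exact result is that of Hairer and Manson [13]. For a diffusion with periodic coefficients on both sides of an interface, they proved that a drift along the interface, proportional to the local time, can survive in the large-scale limit. Boundary currents caused by an antisymmetric diffusivity are also familiar for chiral particles [14].

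In this paper both approximations of [5] are removed for the two flows proposed there. The turbulence is a Markov field of arbitrary amplitude and correlation time. The shear layer or vortex core may be thinner than the turbulent eddies, and the turbulence may be distorted inside it. We prove that the anomalous displacement equals a boundary term, determined by $H$ far from the core, multiplied by the time that the admixture spends near the core. The growth proportional to time expected in [5] is therefore only a transient in these flows. We also prove that $H$ does not vanish identically at finite amplitude, and find its exact behaviour in a strong stream.

Our tools are the perturbed test functions of averaging theory (see [2]) and the energy method of Nash [15]. The logarithmic occupation time in the plane is the analogue of the Kallianpur--Robbins law for Brownian motion [16].

\section{Average transport without separation of scales}

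The concentration obeys
\begin{equation}\label{ad}
\frac{\partial C}{\partial t}+V\cdot\nabla C=\kappa\Delta C,\qquad V=U+v+w,\qquad \kappa>0 .
\end{equation}
Here $U$ is a steady mean flow, $v$ is homogeneous turbulence, and $w$ is a disturbance confined to the core of the mean flow. All three fields are solenoidal. As in [5], the statistics of $v$ are prescribed in the laboratory frame and do not depend on $U$.

Let $v(t,r)=v(\tau_r\omega_t)$, where $\omega_t$ is a stationary reversible Markov process with invariant measure $P$. The spatial shifts $\tau_r$ preserve $P$ and commute with the dynamics; their generators are denoted by $\partial_i$. We write $\av{\cdot}$ for the mean and $\|\cdot\|$ for the norm in $L^2(P)$. We assume that $\av v=0$ and that the law of $v$ is invariant under proper rotations. The generator $\G$ of $\omega_t$ has the form $\E(f,g)=-\av{g\,\G f}$, and a finite correlation time means that
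\begin{equation}\label{gap}
\E(f,f)\ge\gamma\|f-\av f\|^2,\qquad\gamma>0 .
\end{equation}

Two classes of fields are admitted. The first consists of smooth bounded fields. An example is the telegraph field, which is redrawn independently at the rate $\gamma$, so that $\G f=\gamma(\av f-f)$. The second consists of Gaussian fields with
\begin{equation}\label{cov}
\begin{gathered}
\av{v_i(t,r)v_j(0,0)}=\int e^{ik\cdot r-\gamma(k)|t|}F_{ij}(dk),\\
F_{ij}=\tfrac12\Big(\delta_{ij}-\frac{k_ik_j}{k^2}\Big)\sigma-i\varepsilon_{ijl}k_l\,h .
\end{gathered}
\end{equation}
The measures $\sigma$ and $h$ are finite, isotropic and supported in a shell $0<k_0\le|k|\le k_1$. They satisfy $2|k||h|\le\sigma$, and $\gamma(k)\ge\gamma$ is bounded and isotropic. In both classes
\begin{equation}\label{mult}
\|vf\|^2\lesssim\|f\|^2+\E(f,f).
\end{equation}
The sign $\lesssim$ denotes an inequality up to a constant factor, which may be large. In the Gaussian case (\ref{mult}) follows from $\|v_if\|\le2\|v_i\|\,\|(\mathcal N+1)^{1/2}f\|$ and $-\G\ge\gamma\mathcal N$, where $\mathcal N$ is the number operator of the Wiener--Hermite expansion.

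For a constant vector $U$ consider the operator
\[
L_U=-\G-(U+v)\cdot\partial-\kappa\,\partial^2
\]
on functions with zero mean and finite energy $\E(f,f)+\kappa\|\partial f\|^2$. By (\ref{gap}) and (\ref{mult}) its form is bounded in the energy norm. The advective term is antisymmetric, so the form is also coercive. By the Lax--Milgram theorem we can define
\begin{equation}\label{cell}
\chi_i=L_U^{-1}v_i,\qquad \Pi_{ij}=\av{\chi_iv_j},\qquad K_{ij}=\kappa\delta_{ij}+\Pi_{ij}.
\end{equation}
The tensor $\Pi$ is the time integral of the Lagrangian correlation of $v$ in the uniform stream $U$. It is the full tensor introduced in [5], and its symmetric part is nonnegative.

Replace $v$ by $sv$. The form of $L_U$ is affine in $(s,U)$ and invertible for all their real values. The Neumann series at each such point shows that $\chi$, in the energy norm, and $K$ are \emph{real-analytic in $(s,U)$}. Rotational invariance gives
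\begin{equation}\label{K}
K_{ij}=D_\perp(\delta_{ij}-n_in_j)+D_\parallel n_in_j+H\varepsilon_{ijl}U_l,\qquad n=U/|U| .
\end{equation}
Here $H$ and $D_\perp\ge\kappa$ extend to even analytic functions of the speed. At $U=0$ we have $K_{ij}=D_0\delta_{ij}$.

We consider two $C^1$ mean flows, depending on a transverse coordinate $x\in\mathbb R^m$. In each case $e$ denotes the direction along which $U$ neither points nor varies.
\begin{enumerate}
\item \emph{Shear layer.} Here $m=1$, $x=r_3$, $e=e_2$, and the velocity is $U(x)e_1$ with $|U'(x)|\lesssim(1+|x|)^{-2}$. The limits of $U(x)$ at $\pm\infty$ are $U_\pm$.
\item \emph{Plane vortex.} Here $m=2$, $x=(r_1,r_2)$ and $e=e_3$. For $|x|\ge1$,
\[
U=\frac{\Gamma}{2\pi|x|^2}(-x_2,x_1,0)+U^{(1)},\qquad |U^{(1)}|\lesssim|x|^{-2},\quad|\nabla U^{(1)}|\lesssim|x|^{-3}.
\]
\end{enumerate}
The disturbance $w=w(x,\tau_r\omega_t)$ is any bounded measurable solenoidal field that vanishes outside a ball in $x$ (the core) and satisfies $\av{e\cdot w}=0$. Thus discontinuous profiles, such as a vortex sheet, are included. By (\ref{K}), the anomalous velocity of [5] in the direction $e$ is
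\begin{equation}\label{W}
W(x)=\nabla_i\big(e_j\Pi_{ji}(U(x))\big)=e\cdot\curl(HU).
\end{equation}

The initial concentration is nonrandom, nonnegative, bounded and compactly supported, with unit mass. Let $p(x)$ be its transverse marginal. We wish to find the mean displacement of the cloud along $e$,
\[
Y(t)=\Big\langle\int e\cdot r\,\big(C(t,r)-C(0,r)\big)\,dr\Big\rangle .
\]

Let $r_t$ be the trajectory of an admixture particle and $x_t$ its transverse coordinate. The pair $(x_t,\tau_{r_t}\omega_t)$ is a Markov process. Denote its density with respect to $dx\,dP$ by $c(t,x,\omega)\ge0$, so that $c(0)=p$. From now on $\nabla$ differentiates in $x$ at fixed $\omega$. Put $\D=\nabla+\partial$ and $(F,G)=\int\av{FG}\,dx$. The forward Kolmogorov equation is
\begin{equation}\label{kin}
\begin{gathered}
\frac{d}{dt}(F,c)+\A(F,c)=0,\\
\A(F,G)=\int\big[\E(F,G)+\kappa\av{\D F\cdot\D G}-\av{G\,V\cdot\D F}\big]dx .
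\end{gathered}
\end{equation}
For bounded $V$ this is standard, because $V\cdot\D$ is an infinitesimally small perturbation of $\G+\kappa\D^2$. In the Gaussian case write $v=\curl(\zeta*a)$, where $a$ is the stationary solenoidal vector potential and $\zeta$ is a Schwartz function with $\hat\zeta=1$ on the shell. Truncating $a$ at height $n$ gives bounded solenoidal fields $v_n$. They are dominated by a multiple of $|\nabla\zeta|*|a|$, which obeys (\ref{mult}). Hence $v_nF\to vF$ in $L^2$ for test functions of finite energy. The trajectories converge as well, and (\ref{kin}) passes to the limit.

Write $G=\bar G+G^\circ$ with $\bar G=\av G$. Since $\D\cdot V=0$,
\begin{equation}\label{N}
\begin{split}
N(G)^2:=\A(G,G)&=\int\big[\E(G,G)+\kappa\|\D G\|^2\big]dx\\
&\ge\int\big[\gamma\|G^\circ\|^2+\kappa|\nabla\bar G|^2\big]dx .
\end{split}
\end{equation}

We first need some decay estimates. Let $M_0=(c,c)$, so that $dM_0/dt=-2N(c)^2$. Nash's inequality $\|f\|_2^{2+4/m}\lesssim\|\nabla f\|_2^2\|f\|_1^{4/m}$, applied to $\bar c$, together with (\ref{N}) gives $M_0\lesssim N^2+N^{2m/(m+2)}$. As $M_0$ is bounded, $M_0^{1+2/m}\lesssim N^2$, and so $M_0\lesssim(1+t)^{-m/2}$. The same bound holds for the solution $c^*$ of the adjoint equation, which has $-V$ in place of $V$. Therefore
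\begin{equation}\label{ret}
(p,c(t))=(c^*(t/2),c(t/2))\lesssim(1+t)^{-m/2}.
\end{equation}

Next let $\varrho=(1+|x|^2)^2$ and $M=(\varrho c,c)$. Taking $F=\varrho c$ in (\ref{kin}) gives
\[
\frac12\frac{dM}{dt}+\int\varrho\big[\E(c,c)+\kappa\|\D c\|^2\big]dx
=\int\nabla\varrho\cdot\big[\tfrac12\av{Vc^2}-\kappa\av{c\,\D c}\big]dx .
\]
(To justify this, use $\varrho/(1+\varrho/n)$ and let $n\to\infty$.) For both flows $|\nabla\varrho|\le4\varrho^{3/4}$ and $|(U+w)\cdot\nabla\varrho|\lesssim\varrho^{1/2}$. By (\ref{gap}) and (\ref{mult}),
\[
|\av{vc^2}|=|\av{vc^\circ(2\bar c+c^\circ)}|\lesssim\E(c,c)^{1/2}\|c\| .
\]
Young's inequality now yields
\begin{equation}\label{wt}
\frac{dM}{dt}+\int\varrho\big[\E(c,c)+\kappa\|\D c\|^2\big]dx\lesssim\int\varrho^{1/2}\|c\|^2dx\le(M_0M)^{1/2}.
\end{equation}
Hence $M\lesssim(1+t)^{2-m/2}$. Splitting the $x$-integral at $|x|=\ell=\sqrt{1+t}$, we obtain
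\begin{equation}\label{L1}
\int\|c(t,x)\|\,dx\lesssim\ell^{m/2}M_0^{1/2}+\ell^{m/2-2}M^{1/2}\lesssim1 .
\end{equation}

We now derive the identity that replaces the multiscale expansion. Let $\varphi(x)$ be a vector function, either constant or of class $H^1$, and put
\[
\Phi(x,\omega)=\varphi_j(x)\,\chi_j(U(x),\omega),\qquad \rho=|\nabla\varphi|+|\varphi||\nabla U| .
\]
At each $x$, equation (\ref{cell}) says that
\[
\E(\Phi,G)+\kappa\av{\partial\Phi\cdot\partial G}-\av{G(U+v)\cdot\partial\Phi}=\varphi\cdot\av{vG}.
\]
Insert this in (\ref{kin}) and integrate $\kappa\av{\partial\Phi\cdot\nabla G}$ by parts in $x$. With $q=(U+v)\cdot\nabla\Phi+\kappa\,\partial_i\nabla_i\Phi$ we get
\begin{equation}\label{id0}
\A(\Phi,G)=\int\big[\varphi\cdot\av{vG}-\av{qG}+\kappa\av{\nabla\Phi\cdot\D G}-\av{G\,w\cdot\D\Phi}\big]dx .
\end{equation}
The calculation is made for $G$ smooth in $x$ and extends by mollification, since the result involves only $\D G$. For constant $\varphi$ we use only functions $G$ whose norm and energy are finite with the weight $\varrho$. Since $1/\varrho$ is integrable, a cutoff in $x$ then justifies the test function $\Phi$.

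The function $\chi$ is smooth in $U$ in the energy norm, so (\ref{mult}) gives $\|q\|+\|\nabla\Phi\|\lesssim\rho$. Also $\av q=\nabla_i(\Pi_{ji}\varphi_j)$. We write $\av{qG}=\av q\bar G+\av{qG^\circ}$ and estimate $G^\circ$ and $\D G$ by (\ref{N}). In the last term of (\ref{id0}) any constant may be subtracted from $G$, because $w$ is solenoidal and confined to the core. By the Poincar\'e inequality, $G$ differs on the core from a suitable constant by $O(N(G))$ in $L^2$. Thus
\begin{equation}\label{id}
\begin{gathered}
\A(\Phi,G)=\int\big[\varphi\cdot\av{vG}-\bar G\,\nabla_i(\Pi_{ji}\varphi_j)\big]dx+\mathcal R,\\
|\mathcal R|\lesssim\big(\|\rho\|_2+\|\varphi\|_{L^2({\rm core})}\big)N(G).
\end{gathered}
\end{equation}
The core term is absent if $w=0$.

Apply this to $G_t=\int_0^tc\,dt'$, which is admissible by (\ref{wt}) and satisfies $\A(F,G_t)=(F,p-c(t))$. Introduce
\[
T(t)=\int p\,\bar G_t\,dx ,
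\]
the mean time spent near the source per unit transverse volume. Since $c\ge0$, the choice $F=G_t$ gives
\begin{equation}\label{NT}
N(G_t)^2=(G_t,p-c(t))\le T(t).
\end{equation}
Because $e\cdot U=0$, the displacement is $Y(t)=\int\av{e\cdot(v+w)\,G_t}dx$. The part containing $w$ involves only $G_t^\circ$ and is $O(\sqrt T)$. For the other part take $\varphi=e$ in (\ref{id}). Then $(\Phi,p)=0$, and $(\Phi,c(t))$ is bounded by (\ref{L1}). We arrive at
\begin{equation}\label{loc}
Y(t)=\int_0^t\!\!\int W(x)\,\bar c(t',x)\,dx\,dt'+O\big(1+\sqrt{T(t)}\,\big).
\end{equation}

Thus the velocity (\ref{W}) gives the displacement of the cloud, with a controlled error, even when there is no small parameter. If $w=0$, the error is $O(1+\|\nabla U\|_2\sqrt T)$. For a thick layer $U(x/l)$ the constants do not depend on $l$, and by (\ref{ret}) the error is $O(1+l^{-1/2}t^{1/4})$. It stays bounded up to the time $t\sim l^2$ needed to cross the layer.

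\section{Generalized helicity at finite amplitude}

In this section we show that the effect survives strong fluctuations. Take the stream along $e_3$ and let $U$ denote its speed. Write $L_U=L_0-B$ with $B=v\cdot\partial$, and put $R=L_0^{-1}$.

Replacing $L_U^{-1}$ by $R$ in (\ref{cell}) gives the lowest-order tensor $\int F_{ij}(dk)/(\beta-iUk_3)$, where $\beta=\gamma(k)+\kappa k^2$. Its antisymmetric part corresponds to
\begin{equation}\label{H1}
H_1(U)=\int\frac{k_3^2\,h(dk)}{\beta^2+U^2k_3^2}.
\end{equation}
This holds for Gaussian fields and, with $\gamma(k)=\gamma$, for telegraph fields. The ordinary helicity is $\av{v\cdot\curl v}=2\int k^2h(dk)$.

For the field $sv$ we have $H=s^2H_1+O(s^3)$. If $h$ is nonzero and of one sign, then $H_1(U)\ne0$ for all $U\ge0$. By analyticity in $s$, for each $U\ge0$ the exact $H(U)$ can then vanish only at isolated amplitudes.

For Gaussian fields we can obtain a statement valid at every amplitude. We use the resolvent identity
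\begin{equation}\label{res}
L_U^{-1}=\sum_{n=0}^3(RB)^nR+(RB)^2L_U^{-1}(BR)^2 .
\end{equation}
In $\av{v_jL_U^{-1}v_i}$ the terms $n=1,3$ are odd in the Gaussian field and vanish. Put $b=BRv_i$ and $b^*=B^*R^*v_j$. These functions are quadratic in the field and have zero mean, so they lie in the second Wiener--Hermite component. On that component $L_0$ is multiplication by
\[
\gamma(k)+\gamma(k')+\kappa|k+k'|^2-iU(k_3+k_3').
\]
Its modulus is at least $\mu(k_3+k_3')$, where $\mu(\xi)=(\gamma^2+U^2\xi^2)^{1/2}$. In the same way $|\beta-iUk_3|\ge\mu(k_3)$. Wick's formula therefore gives
\begin{equation}\label{wick}
\big\||L_0|^{-\alpha}b\big\|^2+\big\||L_0|^{-\alpha}b^*\big\|^2\lesssim\iint\frac{\sigma(dk)\,\sigma(dk')}{\mu(k_3)^2\,\mu(k_3+k_3')^{2\alpha}},\qquad\alpha>0 .
\end{equation}

By isotropy, the distribution of $k_3$ under $\sigma$ is supported in $[-k_1,k_1]$ and has density at most $\av{v^2}/2k_0$. Hence, uniformly in $\xi$, as $U\to\infty$,
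\[
\int\frac{\sigma(dk)}{\mu(k_3+\xi)^2}\lesssim\frac1U,\qquad\int\frac{\sigma(dk)}{\mu(k_3+\xi)}\lesssim\frac{\ln U}U .
\]
The term $n=2$ in (\ref{res}) contributes $\av{b^*Rb}$, which is $O(U^{-2}\ln U)$ by (\ref{wick}) with $\alpha=1/2$. For the last term we use two facts. First, $L_U^{-1}$ has norm at most $1/\gamma$ on functions with zero mean in $L^2(P)$. Second, $\|Bf\|\lesssim\|f\|$ on the second component, where the wave numbers do not exceed $2k_1$. The last term is thus bounded by a multiple of $\|R^*b^*\|\,\|Rb\|$, which is $O(U^{-2})$ by (\ref{wick}) with $\alpha=1$. None of these constants depends on $\kappa$.

Finally, the same bound on the density gives
\[
UH_1=\frac1U\int h(dk)-\frac1U\int\frac{\beta^2\,h(dk)}{\beta^2+U^2k_3^2}=\frac1U\int h(dk)+O(U^{-2}).
\]
We have proved that, at any amplitude and correlation time,
\begin{equation}\label{wind}
UH(U)=\frac{\Lambda}{2U}+O\Big(\frac{\ln U}{U^2}\Big),\qquad \Lambda=\av{a\cdot v}=2\int h(dk),
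\end{equation}
uniformly for bounded $\kappa>0$. In particular, the effect persists as $\kappa\to0$ in a sufficiently strong stream. The quantity $\Lambda$, with $v=\curl a$, measures the linking of streamlines, just as the ordinary helicity measures the linking of vortex lines [17].

Suppose that $\Lambda\ne0$, as is the case whenever $h$ is nonzero and of one sign. The odd analytic function $UH(U)$ tends to zero at infinity and is nonzero for large $|U|$. Each of its level sets is therefore bounded and discrete. \emph{Thus $UH(U)$ takes each value only finitely many times, whatever the amplitude.}

The generalized helicity is not determined by the ordinary one. Differentiating (\ref{cell}) gives $\partial\Pi_{ij}/\partial U_l=\av{\chi_j^*\partial_l\chi_i}$, where $\chi^*=(L_U^*)^{-1}v$. Contracting with $\varepsilon_{ijl}$ at $U=0$, we find
\begin{equation}\label{H0}
H(0)=\tfrac16\av{\chi^*\cdot\curl\chi}.
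\end{equation}
Consider the telegraph field $v=su$, where at each renewal $u$ is chosen with equal probabilities from
\[
u_+=(\sin r_3,\ \cos r_3+\sin r_1,\ \cos r_1),\qquad u_-=\sqrt2\,(\cos r_3,\ \sin r_3,\ 0),
\]
and is then given a uniformly random shift and proper rotation. We have $\curl u_\pm=\pm u_\pm$. Both fields have unit wave number and mean square $2$. Hence $h=0$, and the two-point correlations are mirror symmetric.

Let $\nu=\pm1$ be the handedness of the realization. For a Beltrami field, $z=(u\cdot\partial)u=\partial|u|^2/2$ is a gradient. At $U=0$ we have $R=(\gamma-\kappa\partial^2)^{-1}$ on functions with zero mean, and with $\beta=\gamma+\kappa$,
\[
\beta\chi=su+s^2Rz+s^3R(u\cdot\partial)Rz+O(s^4).
\]
In $\chi^*$ the sign of the $s^2$ term is reversed. In (\ref{H0}) the order $s^2$ vanishes because $\av{\nu u^2}=0$. Every term containing $\curl Rz$ vanishes too, and the curl may be moved from one factor to the other. What remains is
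\[
6H(0)=\frac{2s^4}{\beta^3}\av{\nu\,u\cdot(u\cdot\partial)Rz}+O(s^5)=-\frac{2s^4}{\beta^3}\av{\nu\,z\cdot Rz}+O(s^5).
\]
For $u_-$ we have $z=0$. For $u_+$ the field $z$ is the gradient of $\sin r_1\cos r_3$, which has $k^2=2$ and gives $z$ the mean square $1/2$. Therefore
\begin{equation}\label{ex}
H(0)=-\frac{s^4}{12(\gamma+\kappa)^3(\gamma+2\kappa)}+O(s^5).
\end{equation}
By analyticity, $H(0)\ne0$ except at isolated amplitudes, although $h=0$.

In this example $\chi$ solves $(\gamma-v\cdot\partial-\kappa\partial^2)\chi=v$ in each realization separately. So $H(0)$ is affine in the probability of $u_+$. Raising this probability slightly, at a fixed small $s$, makes $h$ positive while $H(0)$ stays negative.

\section{Anomalous displacement in a shear layer and in a plane vortex}

We now evaluate (\ref{loc}) at large times. Suppose that a function $Q(x)$ has zero integral and that $|Q|\lesssim(1+|x|)^{-m-1}$. Then $Q\in L^2$ and $|\hat Q(k)|\lesssim|k|^{3/4}$, so $\int|\hat Q|^2k^{-2}dk$ is finite. By Parseval's identity and (\ref{N}),
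\begin{equation}\label{zero}
\Big|\int Q\,\bar G\,dx\Big|\lesssim N(G).
\end{equation}

The velocity $W$ has the required decay. In the layer, $|W|\lesssim|U'|$. In the vortex, for $|x|\ge1$,
\[
W=H(0)\,e\cdot\curl U^{(1)}+O(|U|^2|\nabla U|)=O(|x|^{-3}).
\]
By (\ref{W}), the total anomalous flow $J=\int W\,dx$ is a boundary term:
\begin{equation}\label{J}
J=U_+H(U_+)-U_-H(U_-)\quad\text{(layer)},\qquad J=\Gamma H(0)\quad\text{(vortex)}.
\end{equation}
Apply (\ref{zero}) to $Q=W-Jp$ and use (\ref{NT}). Equation (\ref{loc}) becomes
\begin{equation}\label{JT}
Y(t)=J\,T(t)+O\big(1+\sqrt{T(t)}\,\big).
\end{equation}

It remains to find $T$. For $0<\lambda\le1$ put $g=\int_0^\infty e^{-\lambda t}c\,dt$ and $\theta(\lambda)=\int_0^\infty e^{-\lambda t}dT=(p,g)$. Then
\[
\lambda(F,g)+\A(F,g)=(F,p),\qquad N(g)^2\le\theta .
\]
Choose $F=f+\Phi$, where $f(x)\in H^2$ and $\Phi$ is built from $\varphi=\nabla f$. Directly from (\ref{kin}),
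\[
\A(f,g)=-\int\big[\bar g\,(\kappa\Delta f+U\cdot\nabla f)+\nabla f\cdot\av{vg}+\nabla f\cdot\av{wg}\big]dx .
\]
The term with $\av{vg}$ cancels the corresponding term of (\ref{id}). The term with $w$ is estimated as in (\ref{id}). Also $(\Phi,p)=0$ and $|(\Phi,g)|=|(\Phi,g^\circ)|\lesssim\|\nabla f\|_2N(g)$. Hence
\begin{equation}\label{test}
\int\bar g\,\big[\lambda f-U\cdot\nabla f-\nabla_i(K_{ji}\nabla_jf)\big]dx=\int pf\,dx+O\big(S_f\sqrt\theta\,\big),
\end{equation}
where
\[
S_f=\|\nabla^2f\|_2+\big\||\nabla U||\nabla f|\big\|_2+\|\nabla f\|_{L^2({\rm core})}+\lambda\|\nabla f\|_2 .
\]
We choose $f$ separately for the two flows.

\begin{enumerate}
\item \emph{Shear layer.} Put $D(x)=D_\perp(U(x))$ and $D_\pm=D_\perp(U_\pm)$. Let $f$ solve
\[
\lambda f-(Df')'=p .
\]
The left side of (\ref{test}) is then exactly $\theta$. Since $f\ge0$ and $\lambda\int f\,dx=1$, we have $|Df'|\le1$. The energy identity gives $\|\lambda f\|_2\le\|p\|_2$ and $\kappa\|f'\|_2^2\le\|p\|_2^2/\lambda$. Together with $Df''=\lambda f-p-D'f'$, these bounds show that $S_f$ is bounded uniformly in $\lambda$.

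Write $f(x)=\lambda^{-1/2}\psi(\xi)$ with $\xi=\sqrt\lambda\,x$. Then $\psi-(D\psi_\xi)_\xi=\lambda^{-1/2}p(\xi/\sqrt\lambda)$. As $\lambda\to0$, the right side tends to $\delta(\xi)$ in $H^{-1}$, and the coefficient tends boundedly to $D_\pm$ for $\pm\xi>0$. The energy estimate for the difference shows that $\psi$ converges in $H^1$ to
\[
\frac{\exp(-|\xi|/\sqrt{D_\pm})}{\sqrt{D_+}+\sqrt{D_-}} .
\]
So (\ref{test}) gives $\theta\sim\lambda^{-1/2}/(\sqrt{D_+}+\sqrt{D_-})$.

By Karamata's theorem [18], for a nondecreasing $T$ the relation $\theta\sim A\lambda^{-1/2}$ implies $T\sim2A\sqrt{t/\pi}$. From (\ref{J}) and (\ref{JT}) we obtain
\begin{equation}\label{layer}
\boxed{\;Y(t)=2\,\frac{U_+H(U_+)-U_-H(U_-)}{\sqrt{D_+}+\sqrt{D_-}}\,\sqrt{\frac t\pi}+o(\sqrt t\,).\;}
\end{equation}
A vortex sheet and a broad mixing layer between the same two streams thus give the same asymptotic displacement.

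\item \emph{Plane vortex.} Fix a smooth, radial, compactly supported probability density $p_1$, and let $\lambda f-D_0\Delta f=p_1$. Then $f$ is the convolution of $p_1$ with ${\rm K}_0(|x|\sqrt{\lambda/D_0})/2\pi D_0$, where ${\rm K}_0$ is the Macdonald function. Consequently
\[
f=\frac{\ln(1/\lambda)}{4\pi D_0}+O(1)\ \text{ on bounded sets},\qquad|\nabla^nf|\lesssim(1+|x|)^{-n},\quad n=1,2,
\]
uniformly in $\lambda$. Also $\|\nabla f\|_2^2\lesssim1+\ln(1/\lambda)$, so $S_f$ is bounded.

The square bracket in (\ref{test}) equals $p+Q$, where
\[
Q=p_1-p-U\cdot\nabla f-\nabla_i\big[(K_{ji}-D_0\delta_{ij})\nabla_jf\big].
\]
This function has zero integral. Since $f$ is radial, only $U^{(1)}$ contributes to $U\cdot\nabla f$ for $|x|\ge1$. Moreover $|K_{ji}-D_0\delta_{ij}|\lesssim|U|$ and $|\nabla K|\lesssim|\nabla U|$. Hence $|Q|\lesssim(1+|x|)^{-3}$ uniformly in $\lambda$, and (\ref{zero}) gives
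\[
\theta=\frac{\ln(1/\lambda)}{4\pi D_0}+O(1+\sqrt\theta\,).
\]
By (\ref{ret}), $0\le dT/dt\lesssim(1+t)^{-1}$, which implies $T(t)-\theta(1/t)=O(1)$. From (\ref{J}) and (\ref{JT}) we obtain
\begin{equation}\label{vortex}
\boxed{\;Y(t)=\frac{\Gamma H(0)}{4\pi D_0}\,\ln t+O\big(\sqrt{\ln t}\,\big).\;}
\end{equation}
The vortex lifts or lowers the admixture by an amount that depends, to leading order, on the mean flow only through its circulation.
\end{enumerate}

\section{Results}

We have studied a passive admixture in isotropic reversible Markov turbulence with a finite correlation time. The field is bounded or Gaussian, its amplitude is arbitrary, and the molecular diffusivity is any fixed positive number.

\begin{enumerate}
\item The anomalous convective velocity of [5] determines the mean sideways displacement without any separation of scales, with the error estimate (\ref{loc}).

\item In a shear layer the displacement obeys the square-root law (\ref{layer}), and around a plane vortex it obeys the logarithmic law (\ref{vortex}). The coefficients depend neither on the velocity profile nor on the disturbance $w$ in the core. In neither flow does the displacement outgrow the diffusive scale $\sqrt t$.

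\item For Gaussian fields the generalized helicity obeys the strong-stream law (\ref{wind}). If $\av{a\cdot v}\ne0$, then for every amplitude, correlation time, $\kappa>0$ and $U_-$, the coefficient in (\ref{layer}) is nonzero for all but finitely many $U_+$.

\item For Gaussian or telegraph fields with a nonzero helicity spectrum of one sign, and $\Gamma\ne0$, the coefficient in (\ref{vortex}) is nonzero except possibly at isolated amplitudes.

\item Ordinary helicity is not necessary for anomalous transport and does not fix its direction, as example (\ref{ex}) shows.
\end{enumerate}

We have not excluded the isolated zeros in items 3 and 4. The remainders in (\ref{layer}) and (\ref{vortex}), unlike that in (\ref{wind}), are not claimed to be uniform as $\kappa\to0$.

\end{document}
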